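\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\crt}{\operatorname{cr}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Pow}{\mathcal P}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\OD}{\mathrm{OD}}

\title{Singular cardinals without canonical witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study canonical witnesses to singularity.
Assume GCH, and let $\kappa$ be $(\kappa+\omega+1)$-strong.
We construct a model of ZFC in which $\kappa$ is a strong limit cardinal of cofinality $\omega$ and every ordinal definable coloring of $[\kappa]^\omega$ with colors in some $V_\mu$, $\mu<\kappa$, has an infinite homogeneous set.
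Kafkoulis obtained this partition property from a supercompact cardinal with an inaccessible above it.
In our model no witness to the singularity of $\kappa$ is ordinal definable, even modulo bounded sets.
Thus the canonical witnesses that the covering lemma provides for small core models need not exist below a Woodin cardinal, or even below a strong cardinal.
The proof combines a symmetric form of extender-based Radin forcing with a back-and-forth argument on the types of extenders.
\end{abstract}
\maketitle

\section{Introduction}

If a singular cardinal is regular in the core model $K$, the covering lemma accounts for the change of cofinality by a sequence of indiscernibles. For small core models this sequence is essentially unique, so the singularity has a definable witness. Does this remain true for the Jensen--Steel core model \cite{JS}, as long as there is no inner model with a Woodin cardinal? We show that it does not. Already below a strong cardinal, a singular cardinal can have a cofinal sequence that cannot be definably distinguished from any of its subsequences.

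Two increasing $\omega$-sequences $d,d'$ \emph{eventually alternate} if there is an integer $k$ such that $d_n\le d'_{n+k}\le d_{n+1}$ for all large $n$.

\begin{definition*}
A \emph{canonical witness} to the singularity of $\kappa$ is a nonempty ordinal definable family of cofinal subsets of $\kappa$, each of order type less than $\kappa$, any two of which either have a common tail or have order type $\omega$ and eventually alternate.
\end{definition*}

For example, let $U$ be a normal measure of $K$. A Prikry sequence for $U$ is \emph{maximal} if it contains every other one modulo a finite set. The maximal Prikry sequences for $U$, if there are any, form a canonical witness.

The first such witness comes from the Dodd--Jensen covering theorem for $L[U]$ \cite{DJ}. Mitchell \cite{M91} developed the theory of definable witnesses under the assumption that no inner model has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$. Gitik and Mitchell \cite{GM} extended the uniqueness of indiscernibles to nonoverlapping extenders. At cofinality $\omega$ they assume that $\{\alpha<\kappa\mid o(\alpha)\ge\alpha^{+n}\}$ is bounded for some $n$. Below a Woodin cardinal, the first assertion of the following theorem is due to Mitchell and Schimmerling \cite{MS}, and the second to Schimmerling and Zhang \cite{SZ}.

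\begin{theorem}\label{T1-1}
Suppose that no inner model has a Woodin cardinal, and that $\nu>\omega_2$ is regular in $K$ with $\mathrm{cf}(\nu)<|\nu|$. Then $\nu$ is measurable in $K$. If $o^K(\nu)=1$, then the normal measure of $K$ on $\nu$ has a maximal Prikry sequence.
\end{theorem}

Schimmerling and Zhang also obtain maximal Prikry sequences for certain measures of higher order. Their work raises the question of whether some canonical witness always exists under this hypothesis.

The obstruction is a partition property. Let $[\kappa]^\omega$ be the set of subsets of $\kappa$ of order type $\omega$. A set $h\in[\kappa]^\omega$ is \emph{homogeneous} for a function $F$ on $[\kappa]^\omega$ if $F$ is constant on the infinite subsets of $h$. The relation
$$\kappa\xrightarrow[\OD]{}(\omega)^\omega_{V_\mu}$$
says that every ordinal definable $F:[\kappa]^\omega\to V_\mu$ has a homogeneous set. Kafkoulis \cite{K} proved that this can hold for all $\mu<\kappa$ at an uncountable strong limit cardinal $\kappa$, starting from a supercompact cardinal with an inaccessible above it. To our knowledge this has remained the best upper bound. The lower bound from \cite{M91} is at the level of $o(\kappa)=\kappa^{++}$. Our main theorem brings the upper bound below a strong cardinal.

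\begin{theorem}\label{T1-2}
Assume GCH, and suppose that $\kappa$ is $(\kappa+\omega+1)$-strong. Then some inner model has a generic extension in which ZFC holds, $\kappa$ is a strong limit cardinal, and there is a cofinal $e\in[\kappa]^\omega$ with the following property. If $\mu<\kappa$ and $F:[\kappa]^\omega\to V_\mu$ is ordinal definable from a member of $V_\kappa$, then some tail of $e$ is homogeneous for $F$.
\end{theorem}

Here $(\kappa+\omega+1)$-strong means that there is an elementary $j:V\to M$ with critical point $\kappa$ and $V_{\kappa+\omega+1}\subseteq M$. A single sequence $e$ serves for all colorings. The theorem answers the question above.

\begin{theorem}\label{T1-3}
Relative to the hypothesis of Theorem~\ref{T1-2}, the following is consistent with ZFC. No inner model has a strong or a Woodin cardinal, and there is a strong limit cardinal $\kappa$ of cofinality $\omega$ whose singularity has no canonical witness. In particular, $\kappa$ is regular in $K$, and no normal measure of $K$ on $\kappa$ has a maximal Prikry sequence.
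\end{theorem}

In this model $K$ computes $\kappa^+$ correctly, and $\kappa$ is measurable in $K$ by Theorem~\ref{T1-1}. So covering at limit cardinals reaches a Woodin cardinal, while the existence of canonical witnesses does not. We do not determine the exact consistency strength of the partition property.

The proof uses a Mitchell increasing sequence of extenders with a cofinal subsequence whose terms agree for more and more rounds of a back-and-forth game. Each round costs one power set, which accounts for the ordinal $\kappa+\omega$. The sequence $e$ lists the first points of a Radin club that belong to these extenders. Given a subsequence of $e$, we reinterpret the generic object so that $e$ itself plays the role of that subsequence, without changing the model.

Several ideas come from earlier work. Identifying coordinates of extenders whose types agree to an increasing extent is due to Gitik \cite{G96}. Mitchell \cite{M17} used Gitik's method to obtain indiscernibles for the Chang model from an extender of length $\kappa^{+\omega_1}$. Our forcing is a symmetric relative of Merimovich's extender-based Radin forcing \cite{Me}, and choice is restored by an iteration modeled on one of Woodin \cite{W,U}.

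Section~\ref{S2} develops the forcing. Section~\ref{S3} constructs the extender sequence. Section~\ref{S4} proves the partition property in a model of ZF. Section~\ref{S5} restores the axiom of choice and proves Theorems~\ref{T1-2} and~\ref{T1-3}.

\section{The Forcing Mechanism}\label{S2}

The arguments of the first two subsections adapt the standard theory of Radin forcing \cite{R,G10}, including Mitchell's criterion for genericity \cite{M82}. We give proofs, since our setting is slightly different and the lemmas are used again later.

\subsection{Preliminaries}
It is convenient to present extenders by their ultrapowers.

\begin{definition*}
Let $\gamma$ be inaccessible. An \emph{extender} at $\gamma$ is an elementary extension $E$ of $(V_\gamma,\in,A)_{A\subseteq V_\gamma}$ whose universe is transitive and closed under $\gamma$-sequences. We write $A^E$ for the interpretation of $A$.

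An \emph{extender sequence} at $\gamma$ is a sequence $u=\langle E_\xi\mid\xi<\lh(u)\rangle$ of extenders at $\gamma$, tagged with $\crt(u)=\gamma$, such that
\begin{itemize}
\item there is no inaccessible cardinal in $(\gamma,\mathrm{rank}(u)]$;
\item $u\res\xi\in E_\xi$, and $E_\xi$ satisfies the preceding clause for $u\res\xi$.
\end{itemize}
\end{definition*}

Each $E_\xi$ is a model of ZFC containing $V_{\gamma+1}$, and it regards $u\res\xi$ as an extender sequence.

A \emph{seed} for $u$ is a set $x\subseteq V_\gamma\times(\lh(u)+1)$ of size at most $\gamma$. The pair $w=(u,x)$ is a \emph{point} at $\gamma$ with \emph{base} $u$. We put $\crt(w)=\gamma$ and $\lh(w)=\lh(u)$. Every inaccessible $\gamma'>\gamma$ exceeds the rank of $w$. For $\xi<\lh(u)$, let
$$x|\xi=x\cap(V_\gamma\times(\xi+1)),\qquad w|\xi=(u\res\xi,x|\xi),$$
$$U_\xi(w)=\{A\subseteq V_\gamma\mid w|\xi\in A^{E_\xi}\}.$$
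For an arbitrary set $A$, we write $A\in U_\xi(w)$ when $A\cap V_\gamma\in U_\xi(w)$. We call $A$ \emph{large} at $w$ if it belongs to every $U_\xi(w)$, and \emph{positive} at $w$ if it belongs to some $U_\xi(w)$. If $\lh(w)=0$, every set is large at $w$.

Seeds can be combined. For $J\subseteq V_\gamma$, put
$$\bigoplus_{i\in J}x_i=\{(\langle i,a\rangle,\zeta)\mid i\in J,\ (a,\zeta)\in x_i\},\qquad (x)_i=\{(a,\zeta)\mid(\langle i,a\rangle,\zeta)\in x\}.$$
We apply this notation also to points with a common base. If $w=(u,x)$ and $y$ is a seed for $u$, then $w\oplus y=(u,x\oplus y)$.

\begin{lemma}\label{L2-1}
Let $w=(u,x)$ be a point at $\gamma$, and let $\xi<\lh(w)$.
\begin{enumerate}
\item $U_\xi(w)$ is a $\gamma$-complete ultrafilter concentrating on points above any given $\beta<\gamma$. If it contains $A_r$ for all $r\in V_\gamma$, then it contains $\{v\mid\forall r\in V_{\crt(v)}\ v\in A_r\}$.
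\item $\{v\mid A\text{ is large at }v\}\in U_\xi(w)$ if and only if $A\in U_\zeta(w)$ for all $\zeta<\xi$. The same holds with ``positive'' and ``some $\zeta<\xi$''.
\item Suppose that $f(v)\subseteq V_{\crt(v)}$ is large at $v$ for almost all $v$. Then there is $A\in\bigcap_{\zeta<\xi}U_\zeta(w)$ such that $A\cap V_{\crt(v)}=f(v)$ for almost all $v$.
\item Suppose that $f(v)$ is a seed for the base of $v$ for almost all $v$. Then there is a seed $y$ for $u$ such that $U_\xi(w\oplus y)$ concentrates on the points $v\oplus f(v)$.
\end{enumerate}
In (3) and (4), ``almost all'' refers to $U_\xi(w)$.
\end{lemma}

\begin{proof}
Use elementarity, the identity $A^{E_\xi}\cap V_\gamma=A$, and the fact that $E_\xi$ correctly computes $U_\zeta(w|\xi)=U_\zeta(w)$ for $\zeta<\xi$. In (3) and (4), take the value of $f^{E_\xi}$ at $w|\xi$.
\end{proof}

Fix an inaccessible $\kappa$. We only consider points at or below $\kappa$. An \emph{operation} is a map $\pi$ on points that preserves bases and satisfies
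$$(\pi\cap V_{\crt(w)})^{E_\xi}(w|\xi)=\pi(w)|\xi$$
for all $w$ and $\xi<\lh(w)$. Then $A\in U_\xi(\pi(w))$ if and only if $\pi^{-1}[A]\in U_\xi(w)$. For every partial function $h$ on $V_\kappa$, the \emph{reindexing}
$$x\mapsto\{(a,\zeta)\mid a\in V_\gamma,\ (h(a),\zeta)\in x\}$$
of seeds at each $\gamma$ is an operation. This includes the maps $w\mapsto(w)_i$. Operations are closed under composition and finite sums. They are also closed under \emph{splicing}, which uses one operation up to a given ordinal and another above it.

\subsection{The Prikry lemma}
Fix a L\'evy collapse extension $V^*$ in which $V_\chi$ is countable, where $\chi$ is sufficiently large. Points, operations and conditions belong to $V$. The tracks, systems and generic filters below are taken in $V^*$. By homogeneity, statements made in $V^*$ about members of $V$ can be expressed in $V$.

A \emph{stem} is a nonempty finite set of points at distinct ordinals. Its \emph{top} is its highest point. A \emph{condition} is a pair $(s,A)$, where $s$ is a stem and $A$ is a set of points below the top that is large at every member of $s\cup A$. We put $(s',A')\le(s,A)$ if $s\subseteq s'\subseteq s\cup A$ and $A'\subseteq A$. Let $\mathbb R_w$ be the poset of conditions with top $w$. If $p$ lies entirely above the top of $r$, then $r\cat p$ is their coordinatewise union. In this notation $r$ is allowed to be empty.

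\begin{definition*}
A \emph{track} is a set $t$ of points at distinct ordinals with the following properties. The set $C=\{\crt(v)\mid v\in t\}$ is closed and has a maximum. For $w\in t$ and $A\in V$, the set $A$ is large at $w$ if and only if there is $\beta<\crt(w)$ such that $A$ contains all $v\in t$ with $\beta<\crt(v)<\crt(w)$.

We write $t(\gamma)$ for the point of $t$ at $\gamma$. The track $t$ \emph{satisfies} $(s,A)$ if $s\subseteq t\subseteq s\cup A$.
\end{definition*}

If $A$ is positive at $w\in t$, then $t$ meets $A$ cofinally below $w$. The image of a track under an operation is a track.

Suppose that $A$ is large at each member of $s$. Put $A_0=A$ and $A_{n+1}=\{v\in A_n\mid A_n\text{ is large at }v\}$. By Lemma~\ref{L2-1}, $(s,\bigcap_nA_n)$ is a condition. Every track $t$ with $s\subseteq t\subseteq s\cup A$ satisfies it. We make this replacement without comment.

\begin{lemma}\label{L2-2}
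Let $s$ be a stem, $w\in s$ and $S\in U_\xi(w)$. Suppose that $(s\cup\{v\},A_v)$ is a condition for each $v\in S$. Then there is a condition $(s,A)$ such that every track satisfying it satisfies $(s\cup\{v\},A_v)$ for some $v\in S$.
\end{lemma}

\begin{proof}
Let $\gamma=\crt(w)$. Let $\beta$ be the preceding ordinal of $s$, or $0$ if there is none. We may assume that $S$ lies in $(\beta,\gamma)$. After shrinking $S$, Lemma~\ref{L2-1}(3) gives $A^-\in\bigcap_{\zeta<\xi}U_\zeta(w)$ that agrees with $A_v$ below $\crt(v)$ for all $v\in S$. Let $A^+$ be the set of points at which $S$ is positive. It belongs to $U_\zeta(w)$ for $\zeta>\xi$. Define $A$ as follows.
\begin{itemize}
\item Up to $\beta$, it agrees with $A^-$.
\item In $(\beta,\gamma)$, it consists of the points of $A^-\cup S\cup A^+$ that belong to $A_v$ for every lower $v\in S$.
\item Above $\gamma$, it agrees with $\bigcap_{v\in S}A_v$.
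\end{itemize}
By Lemma~\ref{L2-1}(1), $A$ is large at each member of $s$.

A track satisfying $(s,A)$ meets $S$. Let $v$ be its first point in $S$. No earlier point of the track is in $A^+$, so the earlier points outside $s$ are in $A^-$ and hence in $A_v$. The later points outside $s$ are in $A_v$ by definition.
\end{proof}

A set $\mathcal G\in V$ of stems is \emph{inductive} if $s\in\mathcal G$ whenever there are $w\in s$ and $\xi<\lh(w)$ such that $s\cup\{v\}\in\mathcal G$ for $U_\xi(w)$-almost all $v$.

\begin{lemma}\label{L2-3}
If $\mathcal G$ is inductive and $s\notin\mathcal G$, then there is a condition $(s,A)$ no extension of which has its stem in $\mathcal G$.
\end{lemma}

\begin{proof}
Put $v$ into $A$ if, for every $s'\in V_{\crt(v)}$ such that $s\cup s'$ is a stem outside $\mathcal G$, we have $s\cup s'\cup\{v\}\notin\mathcal G$. By Lemma~\ref{L2-1}(1), $A$ is large at each member of $s$. Adding points of $A$ to $s$ in increasing order never leads into $\mathcal G$.
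\end{proof}

Let $\mathcal D\in V$ be a set of conditions. A condition $p$ \emph{secures} $\mathcal D$ if every track satisfying $p$ satisfies a member of $\mathcal D$. We say that $p$ \emph{settles $\mathcal D$ over $r$} if either $r\cat p$ secures $\mathcal D$, or $r\cat p'$ does not secure $\mathcal D$ for any $p'\le p$. This property passes to extensions of $p$.

\begin{corollary}\label{C2-4}
For every $\mathcal D$, every $r$ and every stem $s$ above $r$, some condition $(s,A)$ settles $\mathcal D$ over $r$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L2-2}, the stems $s'$ such that $r\cat(s',A')$ secures $\mathcal D$ for some $A'$ form an inductive set. Apply Lemma~\ref{L2-3}.
\end{proof}

\begin{lemma}\label{L2-5}
The union of the stems in an $\mathbb R_w$-generic filter is a track. Conversely, the conditions satisfied by a track with top $w$ form an $\mathbb R_w$-generic filter over $V$.
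\end{lemma}

\begin{proof}
The first assertion follows by density. Below a point $v$ of the stem, we can shrink to any set that is large at $v$, and we can add arbitrarily high points from any set that is positive at $v$. If $\alpha<\crt(w)$ is not an ordinal of the stem, we can remove all points at ordinals up to $\alpha$ that lie above the preceding point of the stem. This gives closedness.

For the converse we use induction on $\crt(w)$. Let $t$ be a track with top $w$. If $t$ satisfies $(s,A)$ and $(s',A')$, it satisfies their common extension $(s\cup s',A\cap A')$. Let $\mathcal D\subseteq\mathbb R_w$ be dense. For each $r$ below $w$, choose $(\{w\},A_r)$ that settles $\mathcal D$ over $r$. Put
$$A=\{v\mid\forall r\in V_{\crt(v)}\ v\in A_r\}.$$
Choose $\beta\in C$ below $\crt(w)$ such that $t$ lies in $A$ between $\beta$ and $\crt(w)$. If $t=\{w\}$, take $\beta=0$ and $r$ empty in what follows.

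For $r_0\in\mathbb R_{t(\beta)}$, the condition $r_0\cat(\{w\},A\setminus V_{\beta+1})$, with the points at $\beta$ omitted, has an extension $r\cat p\in\mathcal D$. Since $p\le(\{w\},A_r)$, it follows that $r\cat(\{w\},A_r)$ secures $\mathcal D$. The conditions $r$ with this last property are therefore dense in $\mathbb R_{t(\beta)}$. By induction, the part of $t$ up to $\beta$ satisfies such an $r$. Then $t$ satisfies $r\cat(\{w\},A_r)$, and hence a member of $\mathcal D$.
\end{proof}

\subsection{Systems of tracks}
In this subsection and in Sections~\ref{S4} and~\ref{S5}, we assume that $V=L[Z]$ for a set $Z$ of ordinals. Sums of tracks with the same bases are taken pointwise.

\begin{definition*}
A \emph{system} over $u$ is a set $\Gamma$ of tracks, countable in $V^*$, such that
\begin{itemize}
\item all members have the same bases $\langle u_\gamma\mid\gamma\in C\rangle$, the last of which is $u$;
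\item $\Gamma$ is closed under finite sums and operations;
\item for $\gamma\in C$, every point with base $u_\gamma$ lies on some member of $\Gamma$.
\end{itemize}
\end{definition*}

Suppose that a countable family satisfies the first and third clauses and that its finite sums are tracks. Then the images of these sums under operations form a system, which we say is \emph{generated} by the family.

Let $V(\Gamma)$ be the least inner model of ZF containing $Z$ and $\Gamma$. Finitely many tracks are coded by their sum, so $V(\Gamma)$ has a surjection $\val:\mathrm{Ord}\times\Gamma\to V(\Gamma)$ that is uniformly definable from $Z$ and $\Gamma$.

A point has \emph{width} $n$ if its seed has the form $\bigoplus_{i<n}x_i$. Let $\mathbb P_u$ consist of the triples $q=(n,s,A)$ such that $n\ge1$ and $(s,A)$ is a condition made of points of width $n$, whose top has base $u$. For $m\le n$, let $q|m$ be the image of $q$ under the operation that deletes all but the first $m$ components. Put $q'\le q$ if $q'$ has width at least $n$ and $q'|n\le q$.

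Every extension of $q|m$ lifts to an extension of $q$: choose a preimage in $A$ for each new point, and pull back the new set. It is also dense to add a component with a prescribed seed at a given point of the stem. Thus a generic filter yields tracks $t_0,t_1,\dots$ whose finite sums are tracks by Lemma~\ref{L2-5}, and these generate a system $\dot\Gamma$.

A \emph{statement} $\varphi(t)$ is a formula about a track $t\in\Gamma$, with $\Gamma$ and members of $V$ as parameters, evaluated in $V(\Gamma)$. We identify conditions with members of $\mathbb P_u$ of width $1$. We write $p\Vdash\varphi$ if $p$ forces in $\mathbb P_u$ that $\varphi(\dot t_0)$ holds in $V(\dot\Gamma)$.

\begin{lemma}\label{L2-6}
Every system $\Gamma$ over $u$ is the value of $\dot\Gamma$ under some generic filter. For $t\in\Gamma$, a statement $\varphi(t)$ holds if and only if $t$ satisfies some $p\Vdash\varphi$.
\end{lemma}

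\begin{proof}
We first show that tracks can be extended to satisfy wider conditions.

\begin{claim}
Let $q=(n',s,A)$, and suppose that $T=t_0\oplus\dots\oplus t_{n-1}$ satisfies $q|n$, where $t_i\in\Gamma$. Then there are $t_n,\dots,t_{n'-1}\in\Gamma$ such that $t_0\oplus\dots\oplus t_{n'-1}$ satisfies $q$.
\end{claim}

\begin{proof}[Proof of Claim]
For each $\gamma\in C$, choose $v_\gamma\in s\cup A$ that projects to $T(\gamma)$, taking it from $s$ when $s$ has a point at $\gamma$. Choose members of $\Gamma$ through the additional components of $v_\gamma$. Their sum with $T$ passes through $v_\gamma$. So it lies in $A$ on some interval $(\beta,\gamma)$, which we may take to contain no point of $s$.

Start at the top, pass to the last ordinal of $C$ that is at most $\beta$, and repeat. This stops after finitely many steps. Splice the chosen tracks.
\end{proof}

Let $\mathcal D\subseteq\mathbb P_u$ be dense. By Lemma~\ref{L2-5}, any $T$ as in the claim satisfies $q|n$ for some $q\in\mathcal D$. There are only countably many dense sets to meet in $V^*$. Hence every nonempty finite sequence from $\Gamma$ extends to an enumeration of $\Gamma$ such that the conditions satisfied by its initial sums form a generic filter. This proves the first assertion. It also proves that $\varphi(t)$ holds if $t$ satisfies some $p\Vdash\varphi$.

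Suppose that $\varphi(t)$ holds. Choose such an enumeration beginning with $t$, and let $q$ in the resulting filter force $\varphi(\dot t_0)$. Then $t$ satisfies $p=q|1$. If $p\nVdash\varphi$, then some system has a member $t'$ that satisfies $p$ and for which $\varphi(t')$ fails. By the claim, that system has a generic enumeration that begins with $t'$ and satisfies $q$. This is a contradiction.
\end{proof}

It follows that $p\Vdash\varphi$ if and only if $p$ secures $\{p'\mid p'\Vdash\varphi\}$. We say that $p$ \emph{settles $\varphi$ over $r$} if it settles this set over $r$. It also follows that every set of ordinals in $V(\Gamma)$ belongs to $V[t]$ for some $t\in\Gamma$.

Let $\gamma<\gamma'$ be consecutive members of $C\cup\{0\}$. Then $\lh(u_{\gamma'})=0$. For $t\in\Gamma$, let $t^-$ and $t^+$ be the parts of $t$ up to $\gamma$ and above $\gamma$. Let $\Gamma^-$ and $\Gamma^+$ be the sets of these parts. Let $\val^-$ be the function $\val$ of $V(\Gamma^-)$, where $V(\Gamma^-)=V$ if $\gamma=0$.

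\begin{lemma}\label{L2-7}
Suppose that $\lh(u)>0$, and let $\theta<\gamma'$.
\begin{enumerate}
\item $V(\Gamma)$ and $V(\Gamma^-)$ have the same sets of rank less than $\gamma'+\omega$. These sets lie in a generic extension of $V$ by a poset of size less than $\gamma'$.
\item There is a set $B\in V$ of fewer than $\gamma'$ ordinals, depending only on $u_\gamma$ and $\theta$, such that every member of $V_\theta^{V(\Gamma)}$ has the form $\val^-(\alpha,z)$ with $\alpha\in B$ and $z\in\Gamma^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma^-$ is a system over $u_\gamma$, the model $V(\Gamma^-)$ lies in an extension by $\mathbb P_{u_\gamma}\in V_{\gamma'}$. The chain condition gives a set $B$ as in (2) for $V_\theta^{V(\Gamma^-)}$.

We show by induction that the two models agree below rank $\gamma'$. Suppose that they have the same $V_\theta$, and let $Y\subseteq V_\theta$ be definable in $V(\Gamma)$ from $t\in\Gamma$. Regard ``$\val^-(\alpha,z)\in Y$'' as a statement $\varphi_\alpha$ about the track $(t^-\oplus z)\cup t^+$. There are fewer than $\gamma'$ pairs $(\alpha,r)$ such that $\alpha\in B$ and $r$ is a condition whose top has base $u_\gamma$. By Corollary~\ref{C2-4}, completeness and Lemma~\ref{L2-5}, the track $t^+$ satisfies a condition $p$ that settles $\varphi_\alpha$ over $r$ for all these pairs. By Lemma~\ref{L2-6},
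$$\val^-(\alpha,z)\in Y\iff t^-\oplus z\text{ satisfies some $r$ with }r\cat p\Vdash\varphi_\alpha.$$
Thus $Y\in V(\Gamma^-)$.

Finally, apply this result to $\gamma'$ and the next member of $C$. Extending the tracks of $\Gamma^-$ by one point at $\gamma'$ does not change $V(\Gamma^-)$. So the agreement extends beyond $\gamma'+\omega$.
\end{proof}

\section{Cauchy Sequences of Extenders}\label{S3}

Let $E$ be an extender at $\kappa$, let $u\in E$ be an extender sequence at $\kappa$, and let $\vec x$ be a finite tuple of seeds for $u$. Define
\begin{align*}
\tp_0(E,u,\vec x)&=\{A\subseteq V_\kappa\mid(u,\textstyle\bigoplus\vec x)\in A^E\},\\
\tp_{k+1}(E,u,\vec x)&=\{\tp_k(E,u,\vec x\cat y)\mid y\text{ is a seed for }u\}.
\end{align*}
For tuples of equal length, equality of $\tp_{k+1}$ implies equality of $\tp_k$, by induction on $k$. When $u=\langle E_\xi\mid\xi<\lh(u)\rangle$ is fixed, we write $\tp_k(\xi,\vec x)$ for $\tp_k(E_\xi,u\res\xi,\vec x)$. Thus $\tp_0(\xi,\vec x)=U_\xi(u,\bigoplus\vec x)$. We omit $\vec x$ when it is empty.

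\begin{definition*}
An extender sequence $u$ is \emph{Cauchy} if there is an increasing sequence $\langle\xi_m\mid m<\omega\rangle$, cofinal in $\lh(u)$, such that $\tp_{m+1}(\xi_m)=\tp_{m+1}(\xi_n)$ whenever $m<n$.
\end{definition*}

\begin{theorem}\label{T3-1}
Assume GCH. If $\kappa$ is $(\kappa+\omega+1)$-strong, then there is a Cauchy extender sequence at $\kappa$.
\end{theorem}

We build a sequence that contains the collapses of better and better elementary substructures of a single ultrapower. Diamond sequences are used to anticipate these collapses.

\begin{proof}
Put $\lambda_n=\kappa^{+n}$ and $\lambda=\kappa^{+\omega}$. Take $j:V\to M$ with critical point $\kappa$ such that $V_{\kappa+\omega+1}\subseteq M$ and ${}^\kappa M\subseteq M$. Then
$$E^*=(j(V_\kappa),\in,j(A))_{A\subseteq V_\kappa}$$
is an extender that includes $H_\lambda$. Its language has size $\lambda_1$. The transitive collapse of any elementary substructure of $E^*$ that includes $V_\kappa$ and is closed under $\kappa$-sequences is again an extender. By Gregory's theorem \cite{Gr}, for each $n\ge2$ there is a diamond sequence $\langle D^n_\xi\rangle$ on $\{\xi<\lambda_{n+1}\mid\mathrm{cf}(\xi)=\kappa^+\}$.

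We build $u$ of length $\lambda$ in stages, taking unions at limits. We maintain that $u\res\xi\in H_{\lambda_{n+1}}$ whenever $n\ge1$ and $\xi<\lambda_{n+1}$. Suppose that the current sequence is $u\res\xi$.

\emph{Case 1.} For some $n\ge2$ we have $\lambda_n<\xi<\lambda_{n+1}$, and $D^n_\xi$ codes a structure isomorphic to a pair $(E,\bar u)$ such that $\bar u\cat E$ is an extender sequence and $\bar u$ extends $u\res\xi$. Continue with $\bar u\cat E$.

\emph{Case 2.} Otherwise, choose an elementary substructure of $E^*$ of size $\max(\lambda_1,|\xi|)$ that is closed under $\kappa$-sequences and includes $V_\kappa$ and the transitive closure of $\{u\res\xi\}$. Append its collapse.

By closure, the final sequence $u$ belongs to $E^*$. Fix $n\ge2$. By GCH there are at most $\lambda_{k+2}$ possible values of $\tp_k$. Hence there is a continuous chain $\langle Y_\alpha\mid\alpha<\lambda_{n+1}\rangle$ of elementary substructures of $E^*$, each of size $\lambda_n$, such that
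\begin{itemize}
\item $V_\kappa\cup\lambda_n\cup\{u\}\subseteq Y_0$, $\alpha\in Y_{\alpha+1}$ and ${}^\kappa Y_\alpha\subseteq Y_{\alpha+1}$;
\item if $\vec x\in Y_\alpha$ and $k\le n-2$, then every member of $\tp_{k+1}(E^*,u,\vec x)$ equals $\tp_k(E^*,u,\vec x\cat y)$ for some $y\in Y_{\alpha+1}$.
\end{itemize}
Code the union of the chain, with $u$ as a constant, by a subset of $\lambda_{n+1}$. The lengths reached by the construction form a club in $\lambda_{n+1}$. So there is such a length $\xi$, of cofinality $\kappa^+$, for which $Y_\xi\cap\lambda_{n+1}=\xi$ and $D^n_\xi$ codes $(Y_\xi,u)$.

Let $(E,\bar u)$ be the collapse of $(Y_\xi,u)$. Since $Y_\xi$ is closed under $\kappa$-sequences, $\bar u\cat E$ is an extender sequence. The terms of $u\res\xi$ have hereditary size at most $\lambda_n$, so the collapse fixes them. Thus Case~1 applied at $\xi$. Putting $\zeta_n=\lh(\bar u)$, we have $u\res\zeta_n=\bar u$ and $E_{\zeta_n}=E$, where $\lambda_n<\zeta_n<\lambda_{n+1}$.

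The collapse maps the seeds for $u$ in $Y_\xi$ onto the seeds for $\bar u$, and it preserves $\tp_0$. By the second property of the chain and induction on $k$, it preserves $\tp_k$ for $k\le n-1$. Hence $\tp_k(\zeta_n)=\tp_k(E^*,u)$ for $k\le n-1$. Take $\xi_m=\zeta_{m+2}$.
\end{proof}

A Cauchy sequence is all that we use from now on. If $Z$ is a set of ordinals coding $V_{\lambda+\omega}$, then $u$ is Cauchy in $L[Z]$. So we may assume that $V=L[Z]$.

\section{Indiscernible Sequence without Choice}\label{S4}

Fix a Cauchy sequence $u$ at $\kappa$, witnessed by $\langle\xi_m\mid m<\omega\rangle$, and a system $\Gamma$ over $u$. Let $N=N_\Gamma$ be the least inner model of ZF that contains $Z$ and $\Pow(\kappa)^{V(\Gamma)}$. It contains every member of $\Gamma$. By Lemma~\ref{L2-7} with $\gamma=0$, it has the same reals as $V$.

\begin{theorem}\label{T4-1}
There is a cofinal $e\in[\kappa]^\omega\cap N$ with the following property. For every $\mu<\kappa$ and every formula $\varphi$ with parameters from $V$, there is a tail $h$ of $e$ such that
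$$N\vDash\varphi(d,h')\iff N\vDash\varphi(d,h'')$$
for all $d\in V_\mu^N$ and all infinite $h',h''\subseteq h$ in $N$.
\end{theorem}

Our strategy is as follows. The sequence $e$ consists of the first points that belong to the extenders $E_{\xi_m}$. Its subsequence with index set $I=\{i_0<i_1<\cdots\}$ is defined in the same way from the extenders $E_{\xi_{i_m}}$. We construct a second system $\Gamma'$ with $N_{\Gamma'}=N$, in which this second definition produces $e$ itself. The Prikry lemma then shows that $e$ and its subsequence satisfy the same formula.

\subsection*{Markers}
A point $v$ with seed $x$ is an \emph{$m$-marker} if $(m,\lh(v))\in x$. It is \emph{$m$-low} if $x$ has no pair with first coordinate $m$. For infinite $I=\{i_0<i_1<\cdots\}\subseteq\omega$, put
$$a_I=\{(m,\xi_{i_m})\mid m<\omega\},\qquad w_I=(u,a_I).$$
Then $w_I|\xi$ is an $m$-marker exactly when $\xi=\xi_{i_m}$, and it is $m$-low exactly when $\xi<\xi_{i_m}$. By Lemma~\ref{L2-1}, the set $A^*$ of points $v$ with the following properties is large at every $w_I$.
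\begin{itemize}
\item[(a)] $v$ is $m$-low for some $m$.
\item[(b)] If $v$ is $m$-low, then the set of $m$-low points is large at $v$.
\item[(c)] If $v$ is neither $m$-low nor an $m$-marker, then the set of $m$-markers is positive at $v$.
\item[(d)] If $v$ is $m$-low or an $m$-marker, then $v$ is $(m+1)$-low.
\end{itemize}

For a set $T$ of points, let $e^\beta_m(T)$ be the least ordinal above $\beta$ at which $T$ has an $m$-marker, and let $e^\beta(T)=\{e^\beta_m(T)\mid m<\omega\}$.

Fix $t\in\Gamma$ with top $w_\omega$. Let $\beta\in C\cap\kappa$ be such that $t$ lies in $A^*$ on $(\beta,\kappa)$, and write $e_m=e^\beta_m(t)$. These ordinals exist, since the $m$-markers are positive at $w_\omega$. By (c), all points of $t$ in $(\beta,e_m)$ are $m$-low. By (d), the $e_m$ increase. They are cofinal in $\kappa$, for otherwise (a), (b) and (d) would fail at their supremum. Put $e_{-1}=\beta$ and
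$$C_m=C\cap(e_{m-1},e_m].$$
If $\beta$ is replaced by $e_n$, the ordinals $e_m$ with $m>n$ are unchanged. So it suffices to prove that, given $\mu$ and $\varphi$, the set $e^\beta(t)$ has the property stated for $h$ in Theorem~\ref{T4-1} whenever $\beta$ is sufficiently large.

For $z\in\Gamma$, define $\sigma(z)$ on $C\cap(\beta,\kappa)$ by
$$\sigma(z)(\gamma)=(z(\gamma))_m\qquad(\gamma\in C_m).$$
On each bounded part of its domain, $\sigma(z)$ agrees with a member of $\Gamma$, by splicing. Since sums can be reindexed, every finite sum of functions of the form $\sigma(z)$ is again of this form.

\begin{lemma}\label{L4-2}
Let $z\in\Gamma$ have top $w$. Suppose that $\langle P_m,Q_m\mid m<\omega\rangle\in V$, where
$$P_m\in U_{\xi_m}((w)_m)\qquad\text{and}\qquad Q_m\in\bigcap_{\zeta<\xi_m}U_\zeta((w)_m).$$
Then, for all large $m$, we have $\sigma(z)(e_m)\in P_m$, and $\sigma(z)(\gamma)\in Q_m$ for the other $\gamma\in C_m$. This holds for all $m$ if $t\oplus z$ lies in a certain set $D\in V$ on $(\beta,\kappa)$. The set $D$ is large at $w_\omega\oplus w$ and does not depend on $\beta$.
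\end{lemma}

\begin{proof}
Let $D$ consist of the points $v\oplus v'$ such that, for every $m$, we have $(v')_m\in P_m$ if $v$ is an $m$-marker, and $(v')_m\in Q_m$ if $v$ is $m$-low. The hypotheses say that $D$ is large at $w_\omega\oplus w$. Now $t(e_m)$ is an $m$-marker, and the other points of $t$ on $C_m$ are $m$-low.
\end{proof}

\subsection*{The second system}
Fix $I$, and put $\xi'_m=\xi_{i_m}$. Let $X_m$ and $X'_m$ be the sets of seeds for $u\res\xi_m$ and $u\res\xi'_m$. Since $u$ is Cauchy, there is $b^0\in V\cap\prod_mX_m$ such that
\begin{equation}\label{E4-1}
\tp_m(\xi_m,b^0_m)=\tp_m(\xi'_m,a_I|\xi'_m)\qquad(m<\omega).
\end{equation}

\begin{lemma}\label{L4-3}
Let $z^0\in\Gamma$ have top seed $\bigoplus_mb^0_m$. Put $t'=\sigma(z^0)\cup\{w_I\}$, and suppose that $e^\beta(t')=e^\beta(t)$. Then there is a system $\Gamma'$ over $u$ such that
\begin{enumerate}
\item the members of $\Gamma$ and of $\Gamma'$ have the same parts up to each $\gamma\in C\cap\kappa$;
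\item $t'$ is the part above $\beta$ of a member of $\Gamma'$;
\item $N_{\Gamma'}=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c^0_m=a_I|\xi'_m$. By a back-and-forth construction in $V^*$, choose enumerations
$$\langle b^k\mid k<\omega\rangle\text{ of }V\cap\prod_mX_m\qquad\text{and}\qquad\langle c^k\mid k<\omega\rangle\text{ of }V\cap\prod_mX'_m,$$
with repetitions allowed, such that
\begin{equation}\label{E4-2}
\tp_{m-k}(\xi_m,b^0_m,\dots,b^k_m)=\tp_{m-k}(\xi'_m,c^0_m,\dots,c^k_m)\qquad(k\le m).
\end{equation}
The first step is \eqref{E4-1}. At step $k+1$ we are given a sequence on one side. The definition of types provides a response at each $m>k$, and the sequence of responses can be chosen in $V$. For $k>0$, choose $z^k\in\Gamma$ with top seed $\bigoplus_mb^k_m$.

Let $\mathcal F$ consist of the functions on $C$ obtained as follows. Choose a seed $x$ for $u$ and an index $k$ with $c^k=\langle x|\xi'_m\mid m<\omega\rangle$. Follow any member of $\Gamma$ up to some $\gamma\in C\cap[\beta,\kappa)$, then follow $\sigma(z^k)$, and end with $(u,x)$. Every seed for $u$ occurs at the top of some member of $\mathcal F$.

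\begin{claim}
Every finite sum $T$ of members of $\mathcal F$ is a track.
\end{claim}

\begin{proof}[Proof of Claim]
Up to each $\gamma<\kappa$, $T$ agrees with a member of $\Gamma$. So we only need to check the condition at its top $w'$. Eventually $T$ agrees with $\sigma(z)$, where $\sigma(z)$ is the corresponding sum of functions $\sigma(z^k)$. Let $w$ be the top of $z$. By \eqref{E4-2},
$$U_{\xi_m}((w)_m)=U_{\xi'_m}(w')$$
for all large $m$.

Suppose that $A$ is large at $w'$. Then $U_{\xi'_m}(w')$ contains both $A$ and the set of points at which $A$ is large. By Lemma~\ref{L2-1}(2), $A\in U_\zeta((w)_m)$ for all $\zeta\le\xi_m$, if $m$ is large. By Lemma~\ref{L4-2}, $T$ is eventually in $A$.

Suppose instead that the complement of $A$ belongs to some $U_\zeta(w')$. Let $P$ be the set of points at which this complement is positive. Then $P\in U_{\xi'_m}(w')$ whenever $\xi'_m>\zeta$. By Lemma~\ref{L4-2}, $T(e_m)\in P$ for all large $m$. So $T$ leaves $A$ cofinally often below each such $e_m$.
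\end{proof}

Let $\Gamma'$ be the system generated by $\mathcal F$. Clauses (1) and (2) hold by construction. Each member of $\mathcal F$ is computed over $V$ from $t$ and finitely many members of $\Gamma$. Hence every member of $\Gamma'$ belongs to $V(\Gamma)$.

\begin{claim}
Every $y\in\Gamma$ belongs to $V(\Gamma')$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $x$ be the top seed of $y$, and choose $k$ with $b^k_m=x|\xi_m$ for all $m$. Put $x'=\bigoplus_mc^k_m$, and choose $l$ with $c^l_m=x'|\xi'_m$ for all $m$. Let $y'\in\mathcal F$ have top seed $x'$ and eventually agree with $\sigma(z^l)$.

We have $(c^l_m)_m=c^k_m$. By \eqref{E4-2}, it follows that
$$(b^l_m)_m=b^k_m=x|\xi_m$$
for all large $m$. Take $z\in\Gamma$ with $(z)_m=(z^l)_m\oplus y$ for every $m$. Apply Lemma~\ref{L4-2} to $z$, with
$$P_m=Q_m=\{v\oplus v'\mid(v)_m=v'\}$$
for large $m$. We obtain $y(\gamma)=(y'(\gamma))_m$ for all $\gamma\in C_m$ and all large $m$.

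The sets $C_m$ are computed from $t'$, since $e^\beta(t')=e^\beta(t)$. The remaining bounded part of $y$ belongs to $V(\Gamma')$ by (1), and its top belongs to $V$.
\end{proof}

Every subset of $\kappa$ in $V(\Gamma)$ or $V(\Gamma')$ lies in the extension of $V$ by a single track of that system. So the two models have the same subsets of $\kappa$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4-1}]
Fix $\mu$ and $\varphi$. Choose $\gamma\in C\cap\kappa$ above $\mu$, and let $B$ be given by Lemma~\ref{L2-7} for $\gamma$ and $\theta=\mu$. The superscript $-$ refers to this $\gamma$. For $\alpha\in B$ and $\beta\ge\gamma$, let $\varphi_{\alpha,\beta}(T)$ be the statement
$$N_\Gamma\vDash\varphi\bigl(\val^-(\alpha,T^-),e^\beta(T)\bigr).$$
By Corollary~\ref{C2-4} and Lemma~\ref{L2-1}(1), for each infinite $I\subseteq\omega$ there is $A_I\subseteq A^*$, large at $w_I$, with the following property. Whenever $\alpha\in B$ and $r$ has its top at some $\beta\in[\gamma,\kappa)$, the part of $(\{w_I\},A_I)$ above $\beta$ settles $\varphi_{\alpha,\beta}$ over $r$.

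Let $t_I$ be the reindexing of $t$ by $m\mapsto i_m$. Its top is $w_I$, and its $m$-markers are at the same ordinals as the $i_m$-markers of $t$. Thus $e^\beta(t_I)=\{e_i\mid i\in I\}$.

Working in $V$, choose for each $I$ a sequence $b^{0,I}$ as in \eqref{E4-1}. Take one member of $\Gamma$ with top seed $\bigoplus_I\bigoplus_mb^{0,I}_m$, and let $z_I$ be its $I$-th component. Let $P_m$ be the set of $m$-markers in $A_I$, and let $Q_m$ be the set of $m$-low points in $A_I$. By \eqref{E4-1} and Lemma~\ref{L2-1}(2), Lemma~\ref{L4-2} applies to $z_I$ and these sets. Let $D_I$ be the resulting set.

There are fewer than $\kappa$ sets $I$, and the tracks $t_I$ and $t\oplus z_I$ are images of one track under operations. By completeness, for every sufficiently large $\beta\in C\cap[\gamma,\kappa)$ and all $I$ simultaneously, $t_I$ lies in $A_I$ and $t\oplus z_I$ lies in $D_I$ on $(\beta,\kappa)$. Fix such a $\beta$, an infinite $I$, and $d=\val^-(\alpha,y)\in V_\mu^N$, where $\alpha\in B$ and $y\in\Gamma^-$.

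Put $t'=\sigma(z_I)\cup\{w_I\}$. By Lemma~\ref{L4-2}, $t'$ lies in $A_I$ on $(\beta,\kappa)$. Moreover, $t'(e_m)$ is an $m$-marker and the other points of $t'$ on $C_m$ are $m$-low. By (d), $e^\beta_m(t')=e_m$ for every $m$. Let $\Gamma'$ be given by Lemma~\ref{L4-3}.

By splicing, choose $T\in\Gamma$ and $T'\in\Gamma'$ that agree up to $\beta$, begin with $y$, and continue above $\beta$ as $t_I$ and $t'$, respectively. Suppose that $\varphi_{\alpha,\beta}(T)$ holds in $V(\Gamma)$. Then $T$ satisfies a condition $r\cat p$ that forces it, where $r$ has its top at $\beta$ and $p\le(\{w_I\},A_I)$. By the choice of $A_I$, the statement is already forced by $r$ followed by the part of $(\{w_I\},A_I)$ above $\beta$. The track $T'$ satisfies this condition, so $\varphi_{\alpha,\beta}(T')$ holds in $V(\Gamma')$. The converse follows in the same way.

The two systems have the same $\Gamma^-$ and give the same model $N$. Therefore
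$$N\vDash\varphi(d,\{e_i\mid i\in I\})\iff N\vDash\varphi(d,\{e_m\mid m<\omega\}).$$
Since $I$ and $d$ were arbitrary, the theorem follows.
\end{proof}

\section{Indiscernible Sequence with Choice}\label{S5}

We now force the axiom of choice over $N$. The forcing must be homogeneous and must not refer to $e$. We use an iteration of collapses. To see that it preserves $\kappa$, we first show that the failure of choice in $N$ is local.

\subsection{Dependent choice}
Fix consecutive members $\gamma<\gamma'$ of $C\cup\{0\}$, and use the notation preceding Lemma~\ref{L2-7}. An \emph{upper stem} is a stem whose first point is at $\gamma'$ and has length $0$, and whose top has base $u$. Conditions with upper stems are understood to have no points below $\gamma'$. A \emph{lower condition} is one whose top has base $u_\gamma$. An \emph{expansion} of a stem replaces each of its points $w$ by some $w\oplus y(w)$.

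\begin{lemma}\label{L5-1}
Let $\delta,\theta<\gamma'$, and let $\psi$ be a formula with parameters from $V(\Gamma)$. There is $z\in\Gamma^+$ with the following property, where $z_i=(z)_i$. For all $i<\delta$ and $q\in V_\theta^{V(\Gamma)}$, if
$$V(\Gamma)\vDash\psi(q,\langle z_j\mid j<i\rangle,y)$$
for some $y\in\Gamma^+$, then this holds for some $y\in\Gamma^+\cap V[z_i]$.
\end{lemma}

\begin{proof}
We first treat one step of the construction.

\begin{claim}
Let $s$ be an upper stem, and let $\rho(T,y)$ be a formula with parameters from $V$. There is a condition $(\tilde s,\tilde A)$, with $\tilde s$ an expansion of $s$, such that the following holds in every system whose base at $\gamma$ is $u_\gamma$. If $T^+\oplus z$ satisfies $(\tilde s,\tilde A)$ and $\rho(T,y)$ holds for some $y\in\Gamma^+$, then it holds for some $y\in\Gamma^+\cap V[z]$.
\end{claim}

\begin{proof}[Proof of Claim]
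Let $\rho^*$ be the statement about the track $T^-\cup(T^+\oplus z)$ which says that $\rho(T,y)$ holds for some $y\in\Gamma^+\cap V[z]$. For a lower condition $r$, let $\mathcal G_r$ be the set of upper stems that have an expansion $s''$ with $r\cat(s'',A)\Vdash\rho^*$ for some $A$.

We show that $\mathcal G_r$ is inductive. Suppose that $w\in s'$ and that $s'\cup\{v\}\in\mathcal G_r$ for $U_\xi(w)$-almost all $v$. Let the expansion $y_v$ and the set $A_v$ witness this. By completeness, we may assume that $y_v$ is independent of $v$ on the points of $s'$ below $w$. Define an expansion $y$ of $s'$ as follows.
\begin{itemize}
\item At each point below $w$, the component $(y)_0$ is this common value.
\item At $w$, the component $(y)_0$ is given by Lemma~\ref{L2-1}(4) for the function $v\mapsto y_v(v)$.
\item At $w$ and at each higher point, $(y)_v$ is the value of $y_v$.
\end{itemize}
Call the expanded stem $s''$. Almost every point $\tilde v=v\oplus x$ for $U_\xi(w\oplus y(w))$ has $(x)_0=y_v(v)$.

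Let $\pi_v$ be the operation that sends $v'\oplus x$ to $v'\oplus(x)_0$ up to $\crt(v)$, and to $v'\oplus(x)_v$ above it. It maps $s''\cup\{\tilde v\}$ onto the chosen expansion of $s'\cup\{v\}$. It sends $T^+\oplus z$ to $T^+\oplus z'$ for some $z'\in V[z]$. By Lemma~\ref{L2-6},
$$r\cat(s''\cup\{\tilde v\},\pi_v^{-1}[A_v])\Vdash\rho^*.$$
Lemma~\ref{L2-2} now gives $s'\in\mathcal G_r$.

For each $r$ with $s\in\mathcal G_r$, choose a witnessing expansion $y^r$ and set $A_r$. For each other $r$, let $A_r$ be given by Lemma~\ref{L2-3}. There are fewer than $\gamma'$ lower conditions. Let $\tilde s$ be the expansion of $s$ by $\bigoplus_ry^r$. Let $\tilde A$ consist of the points $v\oplus x$ such that $v\oplus(x)_r\in A_r$ whenever $s\in\mathcal G_r$, and $v\in A_r$ for the other $r$.

Suppose that $T^+\oplus z$ satisfies $(\tilde s,\tilde A)$ and that $\rho(T,y)$ holds. Then $T^-\cup(T^+\oplus y)$ satisfies a condition $r\cat p\Vdash\rho^*$. We may take the stem of $p$ to be an expansion of some $s'$ with $s\subseteq s'\subseteq T^+$. Thus $s'\in\mathcal G_r$. If $s\notin\mathcal G_r$, then $T^+$ satisfies $(s,A_r)$, contrary to the choice of $A_r$. So $s\in\mathcal G_r$, and $T^+\oplus(z)_r$ satisfies the witnessing condition. It follows that $\rho(T,y')$ holds for some $y'\in\Gamma^+\cap V[(z)_r]$.
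\end{proof}

By taking sums of expansions and intersections of preimages, the claim extends to any family in $V$ of fewer than $\gamma'$ instances of a formula.

Let the parameters of $\psi$ be definable from $t\in\Gamma$ and members of $V$. Suppose that the lemma fails. Then $t$ satisfies a condition $r\cat(s,A)$ forcing the failure, where $r$ is a lower condition and $s$ is an upper stem. Let $B$ be given by Lemma~\ref{L2-7}.

We define expansions $y^i$ of $s$ by recursion on $i<\delta$. At stage $i$, apply the claim to the expansion of $s$ by $\bigoplus_{j<i}y^j$ and to the formulas
$$\psi(\val^-(\alpha,y^-),\langle z_j\mid j<i\rangle,y)\qquad(\alpha\in B).$$
These are regarded as formulas about $y$ and the track $T$ with $T^-=t^-\oplus y^-$ and $T^+=t^+\oplus\bigoplus_{j<i}z_j$. The claim gives the seeds $y^i$ and a set $\tilde A_i$.

Let $\tilde s$ be the expansion of $s$ by $\bigoplus_{i<\delta}y^i$. Let $\tilde A$ be the intersection of the preimages of $A$ and of all the $\tilde A_i$ under the corresponding reindexings. Some system has a track satisfying $r\cat(\tilde s,\tilde A)$. Write this track as $t^-\cup(t^+\oplus z)$, reusing the letter $t$. Then $z$ is as required by the lemma in that system, although $t$ satisfies $r\cat(s,A)$. This is a contradiction.
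\end{proof}

Recall that $\DC_\delta$ is the following assertion. If $R$ assigns a nonempty subset of $Y$ to every sequence from $Y$ of length less than $\delta$, then there is $f:\delta\to Y$ with $f(i)\in R(f\res i)$ for all $i<\delta$.

\begin{lemma}\label{L5-2}
Let $H$ be generic over $N$ for a poset $\mathbb Q\in V_{\gamma'}^N$, and suppose that $\Pow(\gamma)^N$ can be wellordered in $N[H]$. Then $N[H]\vDash\DC_\delta$ for all $\delta<\gamma'$.
\end{lemma}

\begin{proof}
Fix such a wellorder $\lhd$ and an instance $R$ of $\DC_\delta$. For $y\in\Gamma^+$, let $\OD(y)$ be the class of sets that are ordinal definable in $N[H]$ from $Z$, $\Pow(\kappa)^N$, $H$, $\lhd$ and $y$. It has a canonical wellorder. If $y\in V[y']$, then $\OD(y)\subseteq\OD(y')$. Each $t^-$ is determined by a member of $V$ and a member of $\Pow(\gamma)^N$. Hence every member of $N[H]$ lies in some $\OD(y)$.

For a sequence $\vec z\in N$ of members of $\Gamma^+$, define $f_{\vec z}$ recursively. Let $f_{\vec z}(i)$ be the least member of $R(f_{\vec z}\res i)\cap\OD(z_i)$, for as long as there is one. Let $\psi(q,\vec z,y)$ say that $q\in\mathbb Q$ forces over $N$ that $f_{\vec z}$ is total and that $R(f_{\vec z})$ meets $\OD(y)$. Take $z$ as in Lemma~\ref{L5-1}. The sequence $\vec z=\langle z_i\mid i<\delta\rangle$ belongs to $N$.

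Suppose that $f_{\vec z}$ is defined below $i$. Then $\psi(q,\vec z\res i,y)$ holds for some $q\in H$ and $y\in\Gamma^+$. For the same $q$, it holds for some $y\in V[z_i]$. So $f_{\vec z}(i)$ is defined. Thus $f_{\vec z}$ is the required function.
\end{proof}

\subsection{Proof of the partition theorem}
In $N$, define a full support iteration $\langle\mathbb W_\alpha\rangle$, and write $H_\alpha$ for the generic filter on $\mathbb W_\alpha$. Stage $\alpha$ is \emph{active} if $\alpha$ is an uncountable regular cardinal of $N[H_\alpha]$. At an active stage we force with the sequences of length less than $\alpha$ from $\Pow(\alpha)^{N[H_\alpha]}$, ordered by end-extension. At the other stages we do nothing.

We code the conditions at stage $\alpha$ by subsets of $\alpha$, and we use all nice names for such codes. So no choice is involved, and $\mathbb W_\alpha\in V_{\gamma'}^N$ whenever $\alpha<\gamma'\in C$. The iteration has two further properties.

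\begin{itemize}
\item \emph{Closure.} In $N[H_\delta]$, the rest of the iteration is closed under descending sequences of length less than $\delta$. A lower bound is given by the names for the coordinatewise unions. If $N[H_\delta]\vDash\DC_\alpha$ for all $\alpha<\delta$, it follows as usual that no new sequences of length less than $\delta$ from $N[H_\delta]$ are added; see \cite{Ka}.
\item \emph{Homogeneity.} In $N[H_\delta]$, the trivial condition decides every statement about the final extension with parameters from $N[H_\delta]$. Indeed, prefixing a fixed condition is an isomorphism of each iterand onto the cone below that condition, and it does not change the extension. Each iterand depends only on the model in which it is defined. So these isomorphisms combine coordinatewise, as in \cite{DF}, to an isomorphism onto the cone below any given condition that preserves the final model. All the maps are canonical, so choice is not needed.
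\end{itemize}

We stop just after the first active stage that is at least $\kappa$. There is such a stage, since $N[H_\kappa]$ lies in a generic extension of $V$. Let $W=N[H]$ be the resulting model. The last stage wellorders $\Pow(\kappa)^N$, so $W\vDash\mathrm{ZFC}$. As an intermediate model of ZFC, $W$ is a generic extension of $V$.

By Lemma~\ref{L5-2} with $\gamma=0$, we have $N\vDash\DC$. So $W$ has the same countable sets of ordinals as $N$.

\begin{lemma}\label{L5-3}
Let $\gamma<\gamma'$ be consecutive members of $C$. Then $\gamma'$ is inaccessible in $W$, and every bounded subset of $\gamma'$ in $W$ belongs to some $N[H_\delta]$ with $\delta<\gamma'$.
\end{lemma}

\begin{proof}
Fix $\beta<\gamma'$. A $\mathbb W_\beta$-name for a function from $\alpha$ to $\delta\le\gamma'$ gives a partial function from $\alpha\times\mathbb W_\beta$ to $\delta$ in $N$ whose range contains all possible values. By Lemma~\ref{L2-7}(1), this partial function lies in a fixed generic extension of $V$ by a poset of size less than $\gamma'$. Hence all sufficiently large $V$-regular cardinals below $\gamma'$, and $\gamma'$ itself, are regular in $N[H_\beta]$. In particular, the active stages are cofinal in $\gamma'$.

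The first active stage above $\gamma$ wellorders $\Pow(\gamma)^N$. For every later $\delta<\gamma'$, Lemma~\ref{L5-2} and closure show that $W$ and $N[H_\delta]$ have the same sequences of ordinals of length less than $\delta$. This proves the second assertion and the regularity of $\gamma'$ in $W$. If such a $\delta$ is active and $\alpha<\delta$, then $\Pow(\alpha)^W$ is enumerated in length $\delta$ at that stage. So $\gamma'$ is a strong limit cardinal in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1-2}]
By Theorem~\ref{T3-1}, we may work over an inner model $L[Z]$ with a Cauchy sequence at $\kappa$. Form $N$ and $W$ as above, and let $e$ be given by Theorem~\ref{T4-1}. By Lemma~\ref{L5-3}, $\kappa$ is a limit of inaccessible cardinals in $W$.

Let $F:[\kappa]^\omega\to V_\mu^W$ be ordinal definable in $W$ from $d_0\in V_\kappa^W$. We may assume that $d_0\in V_\mu^W$. Choose consecutive $\gamma<\gamma'$ in $C$ above $\mu$. By Lemma~\ref{L5-3}, there is $\delta<\gamma'$ such that every $d\in V_\mu^W$ is coded by a bounded subset of $\gamma'$ in $N[H_\delta]$. This code has a $\mathbb W_\delta$-name $\dot d\in V_{\gamma'}^N$.

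By homogeneity, there is a formula $\varphi$ with parameters from $V$ such that, for all $x\in[\kappa]^\omega$ and all such $d$ and $\dot d$,
$$W\vDash F(x)=d\iff\exists q\in H_\delta\quad N\vDash\varphi(\langle q,\dot d,\dot d_0\rangle,x).$$
The formula says that $q$, followed by the trivial condition, forces this equation. Apply Theorem~\ref{T4-1} to $\varphi$ and $\gamma'$, and let $h$ be the resulting tail of $e$. The right side has the same truth value for all infinite $x\subseteq h$. So $h$ is homogeneous for $F$.
\end{proof}

\subsection{Canonical witnesses}

\begin{lemma}\label{L5-4}
If $\kappa$ satisfies the conclusion of Theorem~\ref{T1-2}, then its singularity has no canonical witness.
\end{lemma}

\begin{proof}
Suppose that $\mathcal A$ is a canonical witness, and fix $D\in\mathcal A$. Let $\eta<\kappa$ be the least order type of a tail of $D$. This is a limit ordinal, and it is the order type of every sufficiently late tail. For $D'\in\mathcal A$ and $x=\{x_0<x_1<\cdots\}\in[\kappa]^\omega$, put
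$$g_{D',x}(n)=\otp(D'\cap[x_n,x_{n+1})).$$
Let $F(x)$ be the set of functions $g:\omega\to\eta$ that eventually agree with $g_{D',x}$ for some $D'\in\mathcal A$. Then $F$ is ordinal definable, with values in $V_{\eta+\omega}$. Let $h$ be a homogeneous tail of $e$.

Any two members of $\mathcal A$ have a common tail or eventually alternate. So every $g\in F(h)$ satisfies $g(n)\le g_{D,h}(n)+1$ for all large $n$. On the other hand, we can choose a subsequence $h'$ of $h$ so sparse that $g_{D,h'}(n)>g_{D,h}(n)+1$ for all large $n$. A finite modification of $g_{D,h'}$ then belongs to $F(h')\setminus F(h)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1-3}]
Let $\mathsf T$ be the theory ZFC together with the assertion that some $\kappa$ satisfies the conclusion of Theorem~\ref{T1-2}. It is consistent relative to the hypothesis of that theorem. By passing to a transitive model of least height if necessary, we obtain a model of $\mathsf T$ in which $\mathsf T$ has no transitive set model.

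An inner model with a strong or a Woodin cardinal would yield a countable transitive model of the hypothesis of Theorem~\ref{T1-2}, since GCH can be arranged in the usual way. Our construction would then yield a transitive model of $\mathsf T$. So there is no such inner model.

By Lemma~\ref{L5-4}, the singularity of $\kappa$ has no canonical witness. Every member of $K$ is ordinal definable. Thus a cofinal subset of $\kappa$ of smaller order type in $K$ would give a canonical witness, and so would a maximal Prikry sequence for a normal measure of $K$ on $\kappa$.
\end{proof}

The construction needs extenders that agree for arbitrarily many rounds of the back-and-forth game. This is the same range in which the uniqueness theorem of Gitik and Mitchell \cite{GM} stops applying at cofinality $\omega$. Does the partition property imply that some inner model has a cardinal $\kappa$ with $o(\kappa)\ge\kappa^{+\omega}$? Is it equiconsistent with the existence of a Cauchy extender sequence?

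\end{document}
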